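\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ub}{\overline{U}}
\newcommand{\Vb}{\overline{V}}
\newcommand{\lb}{\overline{\lambda}}
\newcommand{\bO}{\mathcal{O}}
\newcommand{\Peps}{\mathcal{P}_\epsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{A contraction proof of the structure theorem for steady and self-similar
solutions of non-strictly hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Elling and Roberts classified the steady, self-similar entropy solutions that are
$L^\infty$-close to a constant state, for two-dimensional systems of conservation
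laws with eigenvalues of constant multiplicity, and showed that they are special
functions of bounded variation. We give a short, self-contained proof. In a linearly
degenerate sector the characteristic speed is a contraction as a function of the
similarity variable, and the solution can change only at its fixed point. No averaged
matrix or differentiation along sequences is needed, and the sign condition on the
horizontal flux can be dropped.
\end{abstract}

\section{Introduction}

\subsection{Outline and motivation}

A solution $V=V(\xi)$, $\xi=x/t$, of the system $V_t+f(V)_x=0$ satisfies
\[ \big(f(V)-\xi V\big)_\xi+V=0 . \]
Suppose that $V$ stays within $\epsilon$ of a constant state $\Vb$, and that $\xi$ is
near $\lambda(\Vb)$, where $\lambda$ is a linearly degenerate eigenvalue of $f_V$ of
constant multiplicity. If $V$ is smooth, then $V_\xi$ is either zero or an eigenvector
for $\lambda$, so $\lambda(V(\xi))$ is constant. The \emph{resonance} condition
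\[ \lambda(V(\xi))=\xi \]
then holds at one point only, which is where a contact discontinuity is expected.

The main result of Elling and Roberts \cite{ER2} is that a solution which is merely
bounded also consists of at most one contact in such a sector. Together with their
earlier work \cite{ER1}, this gives the wave structure and the SBV regularity of the
whole solution. To exclude an interval of resonant points, they show that at a suitable
point of it $\lambda\circ V$ would have derivative zero along some sequence.

However, a derivative is more than is needed: any Lipschitz constant smaller than $1$
will do. We obtain one from two estimates for the \emph{Rankine--Hugoniot residual}
\[ R_s(W',W):=f(W')-f(W)-s(W'-W). \]
The first comes from integrating the equation once:
\[ \big|R_\zeta\big(V(\xi),V(\zeta)\big)\big|\le 2\epsilon|\xi-\zeta| . \]
The second concerns only the flux. For states near $\Vb$ and $s$ near $\lambda(\Vb)$,
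\[ |\lambda(W')-\lambda(W)|+|s-\lambda(W)|\,|W'-W|\le C\,|R_s(W',W)| . \]
The first term on the left shows that $\lambda\circ V$ is a contraction. The second
shows that $V$ is constant on each side of its fixed point.

\subsection{Related work}

The elementary waves and the solution of the Riemann problem go back to Lax
\cite{Lax57}. For strictly hyperbolic, genuinely nonlinear systems, Heibig
\cite{Heibig} proved uniqueness among small bounded self-similar entropy solutions, and
Dafermos \cite{Daf08} proved that self-similar BV solutions are SBV. Elling and Roberts
\cite{ER1} allowed simple linearly degenerate eigenvalues, using a theorem of Saks on
differentiability along sequences, and also treated backward solutions. Roberts
\cite{Rob} studied the full Euler equations without a smallness assumption. Recently
Plohr, Schecter and Marchesin \cite{PSM} considered bounded solutions of strictly
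hyperbolic systems without smallness or admissibility. They obtain the classical
structure provided there are finitely many discontinuities. For general systems with
multiple eigenvalues, the only earlier proof we know of is that of \cite{ER2}.

Several of our ingredients are borrowed. The integral identity \eqref{eq:identity}, and
the division of the $\xi$-axis into constant states, jumps and resonant points, are
those of Dafermos \cite{Daf08}, \cite[Section 9.1]{DafBook} and of \cite{ER1}. The idea
of comparing two states through an intermediate state on a contact manifold is from
\cite{ER2}. The second estimate above is a quantitative form of a theorem of
Freist\"uhler \cite{Fre}, which describes the case $R_s=0$. Our contribution is that
estimate and the contraction argument. The genuinely nonlinear sectors are handled with
known tools, chiefly Lax's expansion for weak shocks \cite{Lax57,Lax71}. We give those
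proofs in full, so that nothing depends on \cite{ER1} or \cite{ER2}.

\subsection{Overview}

Sections \ref{sec:systems}--\ref{sec:sectors} set up the problem and confine all waves
to thin sectors. Section \ref{sec:ld} proves the main result, Theorem \ref{th:ld}.
Section \ref{sec:gnl} treats genuinely nonlinear sectors, and Section \ref{sec:global}
gives the structure and regularity theorems. Section \ref{sec:compare} compares the
argument with that of \cite{ER2}.

\section{Physical Systems and Entropy Solutions}\label{sec:systems}

Let the fluxes of the $m\times m$ system
\[ U_t+f^x(U)_x+f^y(U)_y=0 \]
be smooth near a state $\Ub\in\R^m$. We assume that the system is \emph{physical}:
there are smooth scalar functions $\eta,\psi^x,\psi^y$ with $\eta_{UU}$ positive
definite, $\psi^x_U=\eta_Uf^x_U$ and $\psi^y_U=\eta_Uf^y_U$.

\begin{definition}
A \emph{steady and self-similar entropy solution} is a bounded measurable function
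$U(x,y)$, constant on rays from the origin, such that in the sense of distributions
\begin{equation}\label{eq:steady}
f^x(U)_x+f^y(U)_y=0,\qquad \psi^x(U)_x+\psi^y(U)_y\le0 .
\end{equation}
\end{definition}

\begin{assumption}\label{as:hyp}
The matrix $f^x_U(\Ub)$ is invertible. Near $\Ub$, the eigenvalues of
$f^y_U(f^x_U)^{-1}$ are real, semisimple and of constant multiplicity.
\end{assumption}

We may therefore use $V:=f^x(U)$ as the unknown. Put $\Vb:=f^x(\Ub)$, and write
$f,e,q$ for $f^y,\psi^x,\psi^y$ as functions of $V$. The chain rule gives
\begin{equation}\label{eq:chain}
f_V=f^y_U(f^x_U)^{-1},\qquad e_V=\eta_U,\qquad q_V=e_Vf_V,\qquad
e_{VV}=\eta_{UU}(f^x_U)^{-1}.
\end{equation}
Let $\lambda^1<\dots<\lambda^n$ be the distinct eigenvalues of $f_V$. They and their
spectral projections are smooth near $\Vb$, by the contour integral formula for the
projections \cite{Kato}. An eigenvalue $\lambda$ is \emph{linearly degenerate} if
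$\lambda_Vr=0$ for all of its eigenvectors $r$, at all states near $\Vb$. It is
\emph{genuinely nonlinear} if it is simple and $\lambda_Vr\ne0$.

\begin{assumption}\label{as:fields}
Every simple eigenvalue is genuinely nonlinear or linearly degenerate.
\end{assumption}

A multiple eigenvalue is always linearly degenerate, as Boillat observed (see
\cite{Serre}). Indeed, let $r_1,r_2$ be independent smooth fields of eigenvectors.
Differentiate $f_Vr_1=\lambda r_1$ along $r_2$ and $f_Vr_2=\lambda r_2$ along $r_1$, and
subtract. This shows that $(\lambda_Vr_2)r_1-(\lambda_Vr_1)r_2$ lies in the range of
$f_V-\lambda$. It also lies in the kernel, so by semisimplicity it vanishes.

\begin{assumption}\label{as:small}
$V$ is a steady and self-similar entropy solution with values in
$\Peps:=\{W:|W-\Vb|\le\epsilon\}$, where $\epsilon>0$ is sufficiently small.
\end{assumption}

The positive constants $c,C,K$, those implied by $\bO$, and the threshold for
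$\epsilon$ depend only on the system and on $\Ub$. In particular, the constants do not
depend on $\epsilon$.

\section{Pointwise Information}

Fix one of the half-planes $x>0$ and $x<0$. There $V$ is a function of $\xi=y/x$, and
\eqref{eq:steady} reads
\begin{equation}\label{eq:ode}
\big(f(V)-\xi V\big)_\xi+V=0,\qquad
\sgn(x)\Big(\big(q(V)-\xi e(V)\big)_\xi+e(V)\Big)\le0 .
\end{equation}
Hence, on a set $D\subset\R$ of full measure, $V$ has values in $\Peps$, the function
$f(V)-\xi V+\int_0^\xi V$ is constant, and
\begin{equation}\label{eq:monotone}
\sgn(x)\Big(q(V)-\xi e(V)+\int_0^\xi e(V)\Big)\quad\text{is non-increasing.}
\end{equation}
For each $\xi\notin D$, choose points $\xi_k\in D$ tending to $\xi$ such that
$V(\xi_k)$ converges, and let $V(\xi)$ be the limit. All three properties then hold on
$\R$. The second one can be written as
\begin{equation}\label{eq:identity}
R_\zeta\big(V(\xi),V(\zeta)\big)=\int_\zeta^\xi\big(V(\xi)-V(\tau)\big)\,d\tau
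\qquad\text{for all }\xi,\zeta .
\end{equation}
So, for $\xi,\zeta$ in an interval $J$, and with $\osc_JV$ the diameter of $V(J)$,
\begin{equation}\label{eq:residual}
\big|R_\zeta\big(V(\xi),V(\zeta)\big)\big|\le|\xi-\zeta|\osc_JV\le2\epsilon|\xi-\zeta| .
\end{equation}

\begin{lemma}\label{lem:const}
Let $J$ be an interval and $\delta>0$. If
$\delta|V(\xi)-V(\zeta)|\le|R_\zeta(V(\xi),V(\zeta))|$ for all $\xi,\zeta\in J$, then
$V$ is constant on $J$.
\end{lemma}

\begin{proof}
On a subinterval $J'$ of length at most $\delta/2$, \eqref{eq:residual} gives
$\osc_{J'}V\le\frac12\osc_{J'}V$.
\end{proof}

\section{Sectors}\label{sec:sectors}

Write $A:=f_V(\Vb)$ and $\lb^\alpha:=\lambda^\alpha(\Vb)$. For $W,W'\in\Peps$ and any
$s$,
\[ R_s(W',W)=(A-s)(W'-W)+\bO(\epsilon|W'-W|). \]
Since $A$ is diagonalizable, $|(A-s)d|\ge c\min_\alpha|s-\lb^\alpha|\,|d|$ for all
$d\in\R^m$. We can therefore fix $K$ so large that
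$|R_s(W',W)|\ge\epsilon|W'-W|$ whenever $\min_\alpha|s-\lb^\alpha|\ge K\epsilon$, and
also $|\lambda^\alpha-\lb^\alpha|\le K\epsilon$ on $\Peps$. The \emph{sectors} are the
intervals
\[ I^\alpha:=[\lb^\alpha-2K\epsilon,\ \lb^\alpha+2K\epsilon],\qquad\alpha=1,\dots,n, \]
taken in each half-plane. They are disjoint for small $\epsilon$.

\begin{lemma}\label{lem:outside}
$V$ is locally constant outside the middle halves of the sectors. This includes the two
halves of the $y$-axis.
\end{lemma}

\begin{proof}
Within a half-plane, apply Lemma \ref{lem:const} with $\delta=\epsilon$. Near either
half of the $y$-axis, $V$ is then constant on each side. The jump condition for
\eqref{eq:steady} across $x=0$ says that $f^x(U)=V$ has the same value on both sides.
\end{proof}

In the next two sections we fix a sector and drop the index $\alpha$. For $s\in I$, and
$W,W'$ within $\bO(\epsilon)$ of $\Vb$,
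\begin{equation}\label{eq:lin}
R_s(W',W)=(A-\lb)(W'-W)+\bO(\epsilon|W'-W|).
\end{equation}

\section{Linearly Degenerate Sectors}\label{sec:ld}

Let $\lambda$ be linearly degenerate, of any multiplicity, with eigenspace $E(W)$ at
the state $W$.

\subsection{The Residual Estimate}

\begin{lemma}\label{lem:key}
For all $W,W'\in\Peps$ and $s\in I$,
\begin{equation}\label{eq:key}
|\lambda(W')-\lambda(W)|+|s-\lambda(W)|\,|W'-W|\le C\,|R_s(W',W)| .
\end{equation}
If $R_s(W',W)=0$, then $W$ and $W'$ are joined by a curve tangent to the eigenspaces.
\end{lemma}

\begin{proof}
Let $P$ be the spectral projection of $A$ onto $E(\Vb)$, so that $A-\lb$ is invertible
on $\ker P$. For $Z$ in a fixed neighborhood of $\Vb$, the map $P:E(Z)\to E(\Vb)$ has
an inverse $L(Z)$. It is smooth in $Z$, and $L(\Vb)$ is the identity. Put
$a:=P(W'-W)$ and solve
\[ \dot Z=L(Z)a,\qquad Z(0)=W . \]
Since $a=\bO(\epsilon)$, the solution exists for $0\le t\le1$ and stays within
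$\bO(\epsilon)$ of $\Vb$. Let $W^*:=Z(1)$ and $b:=W'-W^*$. From $P\dot Z=a$ and
$\dot Z=a+\bO(\epsilon|a|)$ we get
\[ b\in\ker P,\qquad W^*-W=a+\bO(\epsilon|a|). \]
Because $\dot Z\in E(Z)$, linear degeneracy gives $\lambda(Z)\equiv\lambda(W)$, and then
$\frac{d}{dt}f(Z)=\lambda(W)\dot Z$. Thus
\[ \lambda(W^*)=\lambda(W),\qquad f(W^*)-f(W)=\lambda(W)(W^*-W). \]
With $\sigma:=\lambda(W)-s$, this and \eqref{eq:lin} yield
\[ R_s(W',W)=R_s(W',W^*)+\sigma(W^*-W)
   =(A-\lb)b+\sigma a+\bO\big(\epsilon(|b|+|\sigma||a|)\big). \]
The two leading terms lie in the complementary subspaces $\ker P$ and $E(\Vb)$. For
small $\epsilon$ it follows that
\[ |b|+|\sigma||a|\le C|R_s(W',W)| . \]
Now \eqref{eq:key} follows from
$|\lambda(W')-\lambda(W)|=|\lambda(W')-\lambda(W^*)|\le C|b|$ and
$|\sigma||W'-W|\le C(|b|+|\sigma||a|)$. If the residual vanishes, then $b=0$, so $Z$
joins $W$ to $W'$.
\end{proof}

\subsection{A Single Contact}

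\begin{theorem}\label{th:ld}
In a linearly degenerate sector there is a point $s$ such that $V$ equals a constant
$V^-$ for $\xi<s$ and a constant $V^+$ for $\xi>s$. Either $V^-=V^+$, or the jump is a
contact discontinuity: $\lambda(V^\pm)=s$, $R_s(V^+,V^-)=0$, and $V^\pm$ are joined by
a curve tangent to the eigenspaces.
\end{theorem}

\begin{proof}
The function $\Lambda:=\lambda\circ V$ maps $I$ into its middle half. By
\eqref{eq:key} and \eqref{eq:residual},
\[ |\Lambda(\xi)-\Lambda(\zeta)|\le2C\epsilon|\xi-\zeta|\le\tfrac12|\xi-\zeta|
   \qquad(\xi,\zeta\in I). \]
So $\Lambda$ has a unique fixed point $s$, and
$|\zeta-\Lambda(\zeta)|\ge\frac12|\zeta-s|$. The second term in \eqref{eq:key} now gives
\[ \tfrac12|\zeta-s|\,|V(\xi)-V(\zeta)|\le C\big|R_\zeta\big(V(\xi),V(\zeta)\big)\big| . \]
By Lemma \ref{lem:const}, $V$ is constant on every closed subinterval of $I$ that
misses $s$. Continuity of $\Lambda$ gives $\lambda(V^\pm)=s$, \eqref{eq:residual} gives
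$R_s(V^+,V^-)=0$, and Lemma \ref{lem:key} gives the curve.
\end{proof}

\begin{rem}
Neither the entropy inequality nor any property of the other eigenvalues was used in
this section.
\end{rem}

\section{Genuinely Nonlinear Sectors}\label{sec:gnl}

Now let $\lambda$ be genuinely nonlinear. Choose right and left eigenvectors $r,l$ of
$A$ with $\lambda_V(\Vb)r=lr=1$, and put $w:=f_{VV}(\Vb)(r,r)$. Differentiating the
eigenvector equation along $r$ and multiplying by $l$ gives $lw=1$.

By \eqref{eq:chain}, $e_{VV}$ is invertible and $e_{VV}f_V=q_{VV}-e_Vf_{VV}$ is
symmetric. Hence $r^Te_{VV}(\Vb)$ is a nonzero left eigenvector for the simple
eigenvalue $\lb$:
\[ r^Te_{VV}(\Vb)=\kappa l,\qquad \kappa=e_{VV}(\Vb)(r,r)\ne0 . \]
As in \cite{ER1}, the sector is called \emph{forward} if $\kappa x>0$ and
\emph{backward} if $\kappa x<0$.

\subsection{Weak Shocks}

The next lemma is classical \cite{Lax57,Lax71}. Brackets denote the value at $W^+$
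minus the value at $W^-$.

\begin{lemma}\label{lem:shock}
Let $W^\pm\in\Peps$ and $s\in I$ satisfy $R_s(W^+,W^-)=0$, and put $a:=l[W]$. Then
\[ [W]=a\big(r+\bO(\epsilon)\big),\qquad
   \lambda(W^\pm)-s=\pm a\big(\tfrac12+\bO(\epsilon)\big),\qquad
   [q]-s[e]=a^3\big(\tfrac{\kappa}{12}+\bO(\epsilon)\big). \]
\end{lemma}

\begin{proof}
Let $d:=[W]$. By \eqref{eq:lin}, $(A-\lb)d=\bO(\epsilon|d|)$, which gives the first
formula. Put $W_t:=W^-+td$ and $F(t):=R_s(W_t,W^-)$. Then $F(0)=F(1)=0$ and
$F''=f_{VV}(W_t)(d,d)=a^2(w+\bO(\epsilon))$, so
\[ F(t)=\tfrac12a^2t(t-1)w+\bO(\epsilon a^2)\qquad\text{in }C^1[0,1]. \]
Evaluating $F'$ at the endpoints gives
$(f_V(W^\pm)-s)d=\pm\frac12a^2(w+\bO(\epsilon))$. Multiplication by a left eigenvector
$l+\bO(\epsilon)$ of $f_V(W^\pm)$ yields the second formula. Finally, $q_V=e_Vf_V$ and
$e_{VV}(\Vb)(r,w)=\kappa$, so
\[ [q]-s[e]=\int_0^1e_V(W_t)F'(t)\,dt=-\int_0^1e_{VV}(W_t)\big(d,F(t)\big)\,dt
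   =a^3\big(\tfrac{\kappa}{12}+\bO(\epsilon)\big). \qedhere \]
\end{proof}

\subsection{Local Behavior}

\begin{lemma}\label{lem:local}
Let $s\in I$.
\begin{enumerate}
\item[(i)] The one-sided limits $V(s\pm)$ exist.
\item[(ii)] If they differ, then $|\lambda(V(s\pm))-s|\ge c|V(s+)-V(s-)|$, and
\begin{align*}
\lambda(V(s+))<s<\lambda(V(s-))&\quad\text{in a forward sector,}\\
\lambda(V(s-))<s<\lambda(V(s+))&\quad\text{in a backward sector.}
\end{align*}
\item[(iii)] If $\lambda(V(s+))\ne s$, then $V$ is constant on some interval $(s,s+h)$.
The same holds on the left.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $W^\pm$ be two cluster values of $V$ from the same side of $s$. By
\eqref{eq:residual}, $R_s(W^+,W^-)=0$. The monotone function \eqref{eq:monotone} has a
limit from that side, so $[q]-s[e]=0$. Lemma \ref{lem:shock} gives $a=0$, and hence
$W^+=W^-$.

(ii) For $W^\pm=V(s\pm)$ we again have $R_s(W^+,W^-)=0$, and \eqref{eq:monotone} gives
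$\sgn(x)([q]-s[e])\le0$. By the third formula of Lemma \ref{lem:shock}, $a<0$ in a
forward sector and $a>0$ in a backward one. The other two formulas give the claims.

(iii) The matrix $f_V(V(s+))-s$ is invertible, since the other eigenvalues lie in other
sectors. For $\xi,\zeta\in(s,s+h)$,
\[ R_\zeta\big(V(\xi),V(\zeta)\big)
   =\big(f_V(V(s+))-s+o(1)\big)\big(V(\xi)-V(\zeta)\big)\qquad\text{as }h\to0 . \]
So Lemma \ref{lem:const} applies for small $h$.
\end{proof}

We replace $V(\xi)$ by $V(\xi+)$. This changes at most countably many values and
preserves \eqref{eq:identity}. A point of $I$ is a \emph{shock} if $V$ jumps there. It
is \emph{resonant} if $V$ is continuous there and $\lambda(V(\xi))=\xi$. Let $T$ be the
set of resonant points, and let $\Sigma$ be the closed set of points of $I$ near which
$V$ is not constant. Lemma \ref{lem:local} shows that $T$ is closed, that shocks are
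isolated points of $\Sigma$, and that all other points of $\Sigma$ are resonant.

\begin{lemma}\label{lem:lip}
$|V(\xi)-V(\zeta)|\le C|\xi-\zeta|$ for all $\xi,\zeta\in T$.
\end{lemma}

\begin{proof}
Let $d:=V(\xi)-V(\zeta)$. By \eqref{eq:lin} and \eqref{eq:residual},
$(A-\lb)d=\bO(\epsilon|\xi-\zeta|+\epsilon|d|)$. By resonance,
$\lambda_V(\Vb)d=\xi-\zeta+\bO(\epsilon|d|)$. Genuine nonlinearity says that the linear
map $d\mapsto\big((A-\lb)d,\ \lambda_V(\Vb)d\big)$ is injective. Hence
$|d|\le C(|\xi-\zeta|+\epsilon|d|)$, and the last term can be absorbed.
\end{proof}

On an interval of positive length in $T$, $V$ is therefore Lipschitz, with
$(f_V(V)-\lambda(V))V_\xi=0$ and $\lambda_V(V)V_\xi=1$ almost everywhere. So $V$ follows
an integral curve of the eigenvector field, parametrized by $\lambda$. A maximal
interval of this kind is a \emph{simple wave}.

\subsection{Forward and Backward Sectors}

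\begin{lemma}\label{lem:forward}
In a forward sector, $\Sigma$ is empty, a single shock, or a single simple wave.
\end{lemma}

\begin{proof}
Every $s\in\Sigma$ satisfies $\lambda(V(s+))\le s\le\lambda(V(s-))$. Suppose that
$\Sigma$ had a gap $(s_1,s_2)$, with $s_1,s_2\in\Sigma$. The constant value $W$ of $V$
on it would satisfy $s_2\le\lambda(W)\le s_1$, which is impossible. So $\Sigma$ is
empty, a point, or an interval of positive length. A single point must be a jump. An
interval has no isolated points, so it is resonant.
\end{proof}

\begin{lemma}\label{lem:backward}
In a backward sector, for each shock $s$ the interval
$J_s:=\big(\lambda(V(s-)),\lambda(V(s+))\big)$ is a component of $I\setminus T$ with
both endpoints in $T$, and $V$ is constant on each side of $s$ in $J_s$. On every other
component of $I\setminus T$, $V$ is constant and at most one endpoint is in $T$.
\end{lemma}

\begin{proof}
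Now every $s'\in\Sigma$ satisfies $\lambda(V(s'-))\le s'$. Let $s$ be a shock and
$W:=V(s+)$, so that $s<\lambda(W)$. If $\Sigma$ met $(s,\lambda(W))$, it would have a
first point $s'$ there, because $s$ is isolated. Then $V(s'-)=W$, so
$\lambda(W)\le s'$, a contradiction. Thus $V=W$ on $(s,\lambda(W))$, and no point of
this interval is resonant. At $\xi=\lambda(W)$ we have $\lambda(V(\xi-))=\xi$. By Lemma
\ref{lem:local}(ii) this point is not a shock, so it is resonant. The left side of $s$
is treated in the same way.

Any other component contains no shock, so $V$ has a constant value $W$ on it. An
endpoint in $T$ must equal $\lambda(W)$, so there is at most one.
\end{proof}

\section{Global Structure and SBV Regularity}\label{sec:global}

\begin{theorem}\label{th:structure}
Under Assumptions \ref{as:hyp}--\ref{as:small} the following hold.
\begin{enumerate}
\item[(a)] $V$ is constant between the $2n$ sectors, which are centered at
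$y/x=\lambda^\alpha(\Vb)$ and have width $4K\epsilon$ in $\xi$.
\item[(b)] A linearly degenerate sector contains at most one wave, a contact
discontinuity.
\item[(c)] A genuinely nonlinear forward sector contains at most one wave, a shock or a
simple wave.
\item[(d)] In a genuinely nonlinear backward sector there is a shock between any two
simple waves. There may be infinitely many waves of both kinds.
\item[(e)] On each side of a shock, $V$ is constant on an interval of length at least
$c|V(s+)-V(s-)|$, where $s$ is the position of the shock.
\item[(f)] The constants $K$ and $c$ depend only on the system and the background
state.
\end{enumerate}
If all eigenvalues of $f^x_U(\Ub)$ are positive, the forward sectors are those in
$x>0$. If all are negative, they are those in $x<0$.
\end{theorem}

\begin{proof}
Parts (a), (b) and (c) are Lemma \ref{lem:outside}, Theorem \ref{th:ld} and Lemma
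\ref{lem:forward}. Between two distinct simple waves lies a component of $I\setminus T$
with both endpoints in $T$, and by Lemma \ref{lem:backward} it contains a shock. This
proves the first claim of (d); for the second, see Remark \ref{rem:example}. By Lemmas
\ref{lem:forward} and \ref{lem:backward}, $V$ is constant between a shock $s$ and each
of the points $\lambda(V(s\pm))\in I$. So (e) follows from Lemma \ref{lem:local}(ii).
Part (f) holds by construction.

Finally, by \eqref{eq:chain}, $(f^x_U)^{-1}$ is similar to the symmetric matrix
$\eta_{UU}^{-1/2}e_{VV}\eta_{UU}^{-1/2}$. If its eigenvalues have a common sign, then
$e_{VV}$ is definite and $\kappa$ has that sign.
\end{proof}

\begin{theorem}\label{th:sbv}
Under Assumptions \ref{as:hyp}--\ref{as:small}, in each half-plane $V=V_S+V_L$, where
$V_S$ is a jump function of total variation at most $C\epsilon$ and $V_L$ is Lipschitz
with constant at most $C$. In particular, $V$ is a special function of bounded
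variation. The same is true of $U$.
\end{theorem}

\begin{proof}
Take $V$ right-continuous, and put
\[ V_S(\xi):=\sum_{s\le\xi}\big(V(s+)-V(s-)\big),\qquad V_L:=V-V_S . \]
By Lemma \ref{lem:outside} it suffices to consider one sector at a time. A linearly
degenerate or forward sector contains at most one jump, of size at most $2\epsilon$, or
else one simple wave, to which Lemma \ref{lem:lip} applies.

In a backward sector the intervals $J_s$ are disjoint, and
$|V(s+)-V(s-)|\le C|J_s|$ by Lemma \ref{lem:local}(ii). So the sizes of the jumps sum to
at most $C|I|\le C\epsilon$. Likewise, the sizes of the jumps between two points
$\zeta,\xi\in T$ sum to at most $C|\xi-\zeta|$. With Lemma \ref{lem:lip}, this shows
that $V_L$ is Lipschitz on $T$ with constant $C$. By Lemma \ref{lem:backward}, and
because $V$ and $V_S$ are continuous at points of $T$, $V_L$ is constant on the closure
of each component of $I\setminus T$. Hence it is Lipschitz on $I$ with the same
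constant.

The same argument applies to $U$, which is a Lipschitz function of $V$.
\end{proof}

\begin{rem}\label{rem:example}
Backward solutions with infinitely many waves are known \cite{ER1}; here is a
construction. Start from $W_0=\Vb$, and fix $\theta>0$ much smaller than $\epsilon$.
Join $W_{2k}$ to $W_{2k+1}$ by a simple wave across which $\lambda$ increases by
$2^{-k}\theta$. Then take $W_{2k+2}$ on the Hugoniot curve \cite{Lax57} through
$W_{2k+1}$, with $a=2^{-k}\theta$. The states converge and stay within $\bO(\theta)$ of
$\Vb$. By Lemma \ref{lem:shock}, each shock is admissible in the backward sector, and
its speed lies between $\lambda(W_{2k+1})$ and $\lambda(W_{2k+2})$. So the waves fit
side by side. Continued by constants, they form a uniform limit of solutions with
finitely many waves, and hence a solution in the half-plane. If $e_{VV}$ is definite,
Lax's Riemann solution in the opposite half-plane \cite[Section 4.6]{Serre} completes
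it to a solution in the plane, since the origin is removable for bounded solutions of
\eqref{eq:steady}.
\end{rem}

\begin{rem}
Within a half-plane we used only \eqref{eq:ode}, the hypotheses on the eigenvalues, the
relation $q_V=e_Vf_V$, and the invertibility of $e_{VV}$. The results therefore apply to
self-similar solutions of one-dimensional systems with an entropy $e$ for which $e_{VV}$
is positive definite. Forward in time, a small bounded entropy solution has at most one
elementary wave of each family. Lax's solution is the only small one of this form
\cite{Lax57}, \cite[Section 4.6]{Serre}, so we also recover the uniqueness result of
\cite{ER2}.
\end{rem}

\section{Comparison to the Earlier Proof}\label{sec:compare}

The proof in \cite{ER2} uses the diagonalizable averaged matrix of Harten and Lax
\cite{HLL} and its total projections. To have this matrix available, it assumes that the
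eigenvalues of $f^x_U(\Ub)$ share a sign. It then uses the characteristic foliation and
Freist\"uhler's theorem to show that $\lambda\circ V$ is continuous, and constructs an
intermediate state by the implicit function theorem. Finally, Lebesgue's differentiation
theorem and a theorem of Elling on H\"older continuity along sequences provide a
resonant point $\zeta$ and a sequence $\xi_k\to\zeta$ with
\[ \lambda(V(\xi_k))-\lambda(V(\zeta))=o(|\xi_k-\zeta|). \]

Here $o(|\xi_k-\zeta|)$ is replaced by $\bO(\epsilon|\xi-\zeta|)$, which holds for every
pair of points. This removes the selection of points and sequences, and continuity of
$\lambda\circ V$ needs no separate argument. All errors are measured against the single
matrix $A$, so no averaged matrix appears and the sign assumption is unnecessary. The
intermediate state is the endpoint of one solution of an ordinary differential equation,
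so the foliation is not needed. Freist\"uhler's theorem becomes the case $R_s=0$ of
Lemma \ref{lem:key}. The argument is the same for every multiplicity, and so it also
replaces the use of Saks's theorem in \cite{ER1}.

\end{document}
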